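# A short proof of global Gevrey-2 well-posedness for the magnetic Prandtl model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xu and Yang proved that the Prandtl equations with Hartmann damping are globally well posed for small Gevrey-2 data in dimensions two and three. We give a short, self-contained proof that needs no nonlinear a priori estimate. One energy inequality for the linearized equation gives uniqueness directly, and gives existence by Newton's method. The proof is the same in every dimension.

## 1. Introduction

Let $d=n-1\ge1$, $x\in\mathbb R^d$ and $y>0$. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ act in $x$ only. Put
$$H=\partial_t-\partial_y^2+1,\qquad v[a]=-\int_0^y\operatorname{div}a\,dy',\qquad Q(a,b)=a\cdot\nabla b+v[a]\,\partial_yb .$$
The magnetic Prandtl model of Gérard-Varet and Prestipino [4], with zero outer flow, is the following problem for the tangential velocity $u\in\mathbb R^d$:
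$$Hu+Q(u,u)=0,\qquad u|_{y=0}=0,\qquad \lim_{y\to\infty}u=0,\qquad u|_{t=0}=u_0. \tag{1}$$

Fix $\ell>1/2$ and $\tau=(N+y^2)^{1/2}$, where $(\ell+3)/\sqrt N\le 1/8$. This covers the weights used in [6]. The space $X_r$ of [6] has the norm
$$\|h\|_{X_r}^2=\sum_{j=0}^3\sum_{\alpha\in\mathbb Z_+^d}L_{r,|\alpha|+j}^2\,\|\tau^{\ell+j}\partial_x^\alpha\partial_y^jh\|_{L^2}^2,\qquad L_{r,k}=\frac{r^{k+1}(k+1)^{10}}{(k!)^2}.$$

A *solution* on $[0,T]$ is a function $u\in L^\infty(0,T;X_r)$, for some $r>0$, that satisfies (1). The equation gives $\partial_tu\in L^\infty_tL^2_xH^1_y$. So $u$ is weakly continuous in $L^2_xH^3_y$, and the trace of the equation gives $\partial_y^2u|_{y=0}=0$ for all $t$. The datum must therefore be *compatible*:
$$u_0=\partial_y^2u_0=0\quad\text{at }y=0.$$

**Theorem.** *Let $n\ge2$ and $0<r<R$. There is $\varepsilon_0>0$ such that, for every compatible $u_0$ with $\|u_0\|_{X_R}\le\varepsilon_0$, problem (1) has a global solution, smooth for $t>0$, with*
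$$\sup_{t\ge0}e^{t/4}\|u(t)\|_{X_r}+\Big(\int_0^\infty e^{t/2}\|\partial_yu(t)\|_{X_r}^2\,dt\Big)^{1/2}\le3\|u_0\|_{X_R}. \tag{2}$$
*Any two solutions on $[0,T]$ with the same datum coincide, whatever their size.*

Take $R=2\rho_0$ and $r=\rho_0$. The norms increase with the radius, the function $\rho(t)=\frac{\rho_0}2(1+e^{-t/12})$ lies in $[\rho_0/2,\rho_0]$, and $3<4(\rho_0+1)/\rho_0$. So we obtain the main theorem of Li, Xu and Yang [6] in full: for $n=2,3$ there is a unique global solution in $L^\infty([0,\infty);X_{\rho(t)})$, and the left side of (2), with $\rho(t)$ in place of $r$, is at most $4(\rho_0+1)\varepsilon_0/\rho_0$.

### Previous work

For the classical Prandtl equations, local Gevrey-2 well-posedness without structural assumptions is due to Dietert and Gérard-Varet [2] in two dimensions. Li, Masmoudi and Yang [5] simplified their proof and extended it to three dimensions; see also the survey [7]. The index 2 matches the instability found by Gérard-Varet and Dormy [3]. Wang, Wang and Zhang [9] constructed global small Gevrey-2 solutions in two dimensions.

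For the damped model, Xie and Yang [11] proved global stability of the Hartmann layer in analytic spaces. The Gevrey-2 theorem is due to [6], and I know of no later, simpler proof of it.

The proof in [6] closes a nonlinear estimate for $u$ and two auxiliary functions simultaneously. This requires exact derivative counts in three families of norms, many Leibniz sums with separate factorial inequalities, an argument of second order in time, and a bootstrap. The two-dimensional a priori estimate is written out there. The construction of solutions, uniqueness and the three-dimensional estimates are omitted as standard or similar.

### What is new

We replace the nonlinear estimate by a linear one, Proposition 4, which may lose any fixed number of $x$-derivatives on the coefficients and the source. Newton's method pays for these losses with a summable loss of radius. Since the derivative counts need not balance, the linear estimate needs only Young's convolution inequality and one commutator bound. The same estimate proves uniqueness. As by-products we get all dimensions, every radius $r<R$, and the constant 3.

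The cancellation in Proposition 4 is that of [2, 5], applied to an arbitrary solution of the linearized equation. It is derived below in a few lines. The half-derivative shift between the two unknowns also comes from [5], and the exponentially converging radius comes from [6]. The Fourier weights and the commutator bound are standard, and are used for Prandtl systems in [9, 10]. Newton's method with shrinking radii, and artificial viscosity in the linear step, go back to Kolmogorov and Moser; see [8]. A Nash–Moser scheme was applied to monotone Prandtl flows in Sobolev spaces in [1].

No result of these papers is used in the proof.

## 2. Norms and elementary inequalities

Let $\hat h$ be the Fourier transform in $x$, and let $\Lambda$ be the multiplier $\langle\xi\rangle=1+\max_i|\xi_i|$. Given a *radius* $\sigma\ge0$ and an index $s\ge0$, put
$$A_s=\Lambda^se^{\sigma\Lambda^{1/2}},\qquad \|h\|_s=\|\tau^\ell A_sh\|_{L^2},\qquad |h|_s=\big\|A_s(\xi)\sup_y|\hat h(\xi,y)|\big\|_{L^2_\xi}.$$
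The inner product of $\|\cdot\|_s$ is $(\cdot,\cdot)_s$. Solutions and sources are measured by
$$\|h\|_V^2=\sum_{j=0}^3\|\tau^j\partial_y^jh\|_{3-j}^2,\qquad \|G\|_W^2=\sum_{j=0}^2\|\tau^{j+1}\partial_y^jG\|_{2-j}^2 .$$
Elements of $V$ are required to satisfy $h=\partial_y^2h=0$ at $y=0$, and elements of $W$ to satisfy $G=0$ there.

For functions of time, the norms at time $t$ are taken at a nonincreasing radius $\sigma(t)$, and we put
$$\|h\|_U=\|h\|_V+\|Hh\|_W .$$
Derivatives can be exchanged for radius, because
$$\langle\xi\rangle^qe^{-\delta\langle\xi\rangle^{1/2}}\le C_q\,\delta^{-2q}\qquad(\delta>0). \tag{3}$$
Constants $C$ may depend on $d,\ell,N$, on the indices and fixed parameters of a statement, and on an upper bound for the radius.

By Plancherel's theorem,
$$\|h\|_{X_r}^2=\sum_{j=0}^3\|\tau^{\ell+j}m_{r,j}\partial_y^jh\|_{L^2}^2,\qquad m_{r,j}(\xi)^2=\sum_\alpha L_{r,|\alpha|+j}^2\,\xi^{2\alpha}.$$

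**Lemma 1.** *If $0\le\sigma_-<2\sqrt r<\sigma_+$, then*
$$C^{-1}e^{\sigma_-\langle\xi\rangle^{1/2}}\le m_{r,j}(\xi)\le Ce^{\sigma_+\langle\xi\rangle^{1/2}}.$$

*Proof.* Let $z=\max_i|\xi_i|$. Write $m_{r,j}^2=\sum_kc_k^2$, where $c_k^2$ collects the terms with $|\alpha|=k$. We have
$$z^{2k}\le\sum_{|\alpha|=k}\xi^{2\alpha}\le(k+1)^dz^{2k},\qquad \frac{4^k}{2k+1}\le\frac{(2k)!}{(k!)^2}\le4^k.$$
So $c_k$ equals $(2\sqrt{rz})^{2k}/(2k)!$ up to a factor between $C^{-1}(k+1)^{-C}$ and $C(k+1)^C$. Hence
$$C^{-1}\cosh(\sigma_-\sqrt z)\le\sup_kc_k\le m_{r,j}\le\sum_kc_k\le C\cosh(\sigma_+\sqrt z).\qquad\square$$

Since $\tau^{-\ell}\in L^2(0,\infty)$ and $\tau$ increases, the Cauchy–Schwarz inequality gives, for $h\in L^2$ and $k\ge0$,
$$\Big|\int_0^yh\,dy'\Big|_s\le C\|h\|_s,\qquad |\tau^kh|_s\le C\|\tau^k\partial_yh\|_s . \tag{4}$$
For the second bound, write $h=-\int_y^\infty\partial_yh\,dy'$.

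**Lemma 2.** *For $s,q\ge0$ and real-valued functions,*
$$\|ab\|_s\le C|a|_{s+d}\|b\|_s,\qquad \|ab\|_s\le C|a|_s\|b\|_{s+d}, \tag{5}$$
$$|(a\cdot\nabla h,h)_s|\le C|a|_{s+d+2}\|h\|_{s+1/4}^2, \tag{6}$$
$$\|\Lambda^qQ(a,b)\|_W+\|\Lambda^qQ(b,a)\|_W\le C\|\Lambda^{q+d}a\|_V\|\Lambda^qb\|_V. \tag{7}$$

*Proof.* We have $A_s(\xi)\le A_s(\xi-\eta)A_s(\eta)$ and $\langle\xi\rangle^{-d}\in L^2$. So (5) follows from Young's inequality $L^1*L^2\subset L^2$ in $\xi$.

For (6), write $A_s(a\cdot\nabla h)=a\cdot\nabla A_sh+[A_s,a]\cdot\nabla h$. After integration by parts in $x$, the first term contributes at most $\|\operatorname{div}a\|_{L^\infty}\|h\|_s^2$. For the commutator, note that
$$|\log A_s(\xi)-\log A_s(\eta)|\le(\sigma+2s)\,\big|\langle\xi\rangle^{1/2}-\langle\eta\rangle^{1/2}\big|\le C\langle\xi-\eta\rangle\langle\eta\rangle^{-1/2}.$$
Both $A_s(\xi)$ and $A_s(\eta)$ are at most $A_s(\xi-\eta)A_s(\eta)$, and $\langle\eta\rangle\le\langle\xi-\eta\rangle\langle\xi\rangle$. Therefore
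$$|A_s(\xi)-A_s(\eta)|\,|\eta|\le CA_{s+2}(\xi-\eta)\,A_{s+1/4}(\eta)\,\langle\xi\rangle^{1/4}.$$
Young's inequality now gives (6).

For (7), let $j\le2$. Then $\tau^{j+1}\partial_y^jQ(a,b)$ is a linear combination of the products
$$(\tau^{i+1}\partial_y^ia)\cdot(\tau^k\partial_y^k\nabla b),\qquad(\tau^i\partial_y^iv[a])\,(\tau^{k+1}\partial_y^{k+1}b),\qquad i+k=j.$$
By (4) and $\partial_yv[a]=-\operatorname{div}a$, each first factor has $|\cdot|_{2-j}$ norm at most $C\|a\|_V$. Each second factor has $\|\cdot\|_{2-j}$ norm at most $C\|b\|_V$. These bounds also apply to $\Lambda^{q'}a$ and $\Lambda^{q'}b$ for any $q'$. Now use (5), placing the $d$ extra derivatives on either factor. Finally, $Q(a,b)$ vanishes at $y=0$ because $a$ and $v[a]$ do. $\square$

Put $H_\nu=H-\nu\Delta$ for $0\le\nu\le1$. The choice of $N$ gives
$$|\partial_y\tau^{2\mu}|\le\mu N^{-1/2}\tau^{2\mu}\le\tfrac18\tau^{2\mu}\qquad(0\le\mu\le\ell+3). \tag{8}$$

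**Lemma 3.** *Let $h$ be the solution of $H_\nu h=G$ for $y\in\mathbb R$ given by the heat kernel. Let $m(t,\xi)\ge0$ be a multiplier that is $C^1$ and nonincreasing in $t$. Let $0\le\mu\le\ell+3$, and write $[h]=\|\tau^\mu mh\|_{L^2}$. Then, for $j\ge0$,*
$$\frac d{dt}[\partial_y^jh]^2+[\partial_y^jh]^2+[\partial_y^{j+1}h]^2\le4[G_j]^2, \tag{9}$$
*where $G_0=(1-\nu\Delta)^{-1/2}G$ and $G_j=\partial_y^{j-1}G$ for $j\ge1$. This holds in integrated form whenever $[\partial_y^jh(0)]$ is finite and $[G_j]^2$ is integrable in time.*

*Proof.* Fix $\xi$. By density we may take data that are smooth and rapidly decreasing in $y$. Let $a,b,\gamma$ be the $L^2_y$ norms of $\tau^\mu\partial_y^j\hat h$, $\tau^\mu\partial_y^{j+1}\hat h$ and $\tau^\mu\hat G_j$, and let $c^2=1+\nu|\xi|^2$.

Differentiate the equation $j$ times in $y$ and test against $\tau^{2\mu}\partial_y^j\hat h$. If $j\ge1$, integrate by parts once in the source term. By (8),
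$$\tfrac12(a^2)'+b^2+c^2a^2\le\tfrac18ab+\gamma(b+ca).$$
Thus $(a^2)'+a^2+b^2\le4\gamma^2$. Multiply by $m^2$ and integrate in $\xi$. $\square$

We use Lemma 3 on $y>0$ through odd reflection for the Dirichlet problem and even reflection for the Neumann problem. The boundary conditions in $V$ and $W$ ensure that odd reflection preserves their regularity. Even reflection preserves $L^2_y$ and $H^1_y$.

**Solvability for $\nu>0$.** In this case $(1+\nu|\xi|^2)^{-1/2}\le C_\nu\langle\xi\rangle^{-1}$. So for $h(0)=0$, (9) gives
$$\|h(t)\|_V^2\le C_\nu\int_0^t\|G\|_W^2\qquad\text{(Dirichlet)}, \tag{10}$$
$$\|h(t)\|_1^2+\|\partial_yh(t)\|_0^2+\int_0^t\|\partial_y^2h\|_0^2\le C_\nu\int_0^t\|G\|_0^2\qquad\text{(Neumann)}. \tag{11}$$
Let $B(t)$ be a linear operator with $\|Bh\|_W\le C\|h\|_V$ in the Dirichlet case, or $\|Bh\|_0\le C(\|h\|_1+\|\partial_yh\|_0)$ in the Neumann case. Then Picard iteration solves
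$$H_\nu h+Bh=G,\qquad h(0)=0$$
in these spaces on every bounded time interval. Indeed, as for a linear ODE, the $k$-th difference of iterates has squared norm $O((C_\nu t)^k/k!)$.

## 3. The linearized equation

Fix $p=2d+6$; its exact value plays no role. For a field $u$, which need not solve (1), put
$$\mathcal L_u^\nu w=H_\nu w+Q(u,w)+Q(w,u),\qquad \mathcal L_u=\mathcal L_u^0 .$$
Call $h$ *regular* on $[0,T]$ if $\|h\|_V+\|\partial_th\|_0$ is bounded there at radius $\sigma(t)+\delta$, for some $\delta>0$. This qualitative condition only serves to justify the computations.

**Proposition 4.** *For every $K\ge1$ there are constants $C_0$ and $C$, depending only on $d,\ell,N,K$, with the following property. Let $\kappa,\sigma:[0,T]\to(0,K]$ be $C^1$, and let $u,w$ be regular. Suppose that*
$$\kappa'\le0,\qquad\sigma'\le-C_0\kappa,\qquad\|\Lambda^pu\|_U\le\kappa^2,\qquad w(0)=0.$$
*Then, for $0<\nu\le1$ and $F=\mathcal L_u^\nu w$,*
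$$\|w(t)\|_3^2\le C\int_0^te^{t'-t}\|F(t')\|_4^2\,dt'. \tag{12}$$

*Proof.* Write
$$v=v[u],\qquad\omega=\partial_yu,\qquad P=H_\nu+u\cdot\nabla+v\partial_y,$$
so that
$$Pw+w\cdot\nabla u+v[w]\,\omega=F .$$
Also put
$$\Omega=(P-1)\omega=\partial_yHu-\omega-\nu\Delta\omega+u\cdot\nabla\omega+v\partial_y\omega.$$
By (4) and (5), all the coefficients we shall meet are of size $\kappa^2$:
$$|u|_p+|\nabla u|_p+|v|_p+|\partial_y\omega|_p+\|\omega\|_{d+5}+\|\Omega\|_{d+4}\le C\kappa^2. \tag{13}$$
In this proof $C$ never depends on $C_0$, and we use $\kappa\le K$ freely.

*Step 1: change of unknown.* We look for a scalar $f$ with $Pf=-v[w]$, by solving the $y$-derivative of this equation for $g=\partial_yf$:
$$Pg+\omega\cdot\nabla f-g\operatorname{div}u=\operatorname{div}w,\qquad f=\int_0^yg\,dy',\qquad\partial_yg|_{y=0}=0,\qquad g(0)=0. \tag{14}$$
By (4) and (5), this is a Neumann problem of the kind solved after (11). We solve it at radius $\sigma+\delta/2$. The first equation in (14) says that $\partial_y(Pf+v[w])=0$. Both $Pf$ and $v[w]$ vanish at $y=0$, so indeed $Pf=-v[w]$.

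Set
$$\lambda=w-f\omega .$$
It vanishes at $y=0$ and at $t=0$. The product rule gives
$$P(f\omega)=\omega Pf+f\Omega-2g\,\partial_y\omega-2\nu\nabla f\cdot\nabla\omega,$$
$$\operatorname{div}w=\operatorname{div}\lambda+\omega\cdot\nabla f+f\operatorname{div}\omega .$$
The first identity cancels $v[w]\omega$ in the equation for $w$. The second cancels $\omega\cdot\nabla f$ in (14). We are left with
$$P\lambda=F+S+2\nu\nabla f\cdot\nabla\omega,\qquad S=2g\,\partial_y\omega-f\Omega-(\lambda+f\omega)\cdot\nabla u, \tag{15}$$
$$Pg=\operatorname{div}\lambda+f\operatorname{div}\omega+g\operatorname{div}u. \tag{16}$$
The model for this system is $\lambda'=\kappa^2g$, $g'=\Lambda\lambda$, whose growth rate is $\kappa\Lambda^{1/2}$. This motivates the definitions
$$E=\|\lambda\|_{7/2}^2+\kappa^2\|g\|_3^2,\qquad D=\|\lambda\|_{15/4}^2+\kappa^2\|g\|_{13/4}^2 .$$

*Step 2: energy estimate.* Let $(h,s)$ be $(\lambda,7/2)$ or $(g,3)$. By (11) and the hypotheses on $u$ and $w$, the function $h$, its time derivative and its space derivatives up to order two have square-integrable $\|\cdot\|_s$ norms on $[0,T]$. Also $h\cdot\partial_yh=0$ at $y=0$, and the same holds for $A_sh$. Integrating by parts and using (5), (6), (8) and (13), we get
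$$\begin{aligned}&\frac12\frac d{dt}\|h\|_s^2-\sigma'\|h\|_{s+1/4}^2+\|h\|_s^2+\|\partial_yh\|_s^2+\nu\|\nabla h\|_s^2\\&\qquad\le(Ph,h)_s+C\kappa^2\|h\|_{s+1/4}^2+\big(\tfrac18+C\kappa^2\big)\|\partial_yh\|_s\|h\|_s .\end{aligned}$$
The last term is at most $\|\partial_yh\|_s^2+(\frac14+C\kappa)\|h\|_s^2$. Add the inequality for $\lambda$ to $\kappa^2$ times the inequality for $g$. Since $\kappa'\le0$,
$$\tfrac12E'+\tfrac34E+(C_0-C)\kappa D+\nu\|\nabla\lambda\|_{7/2}^2+\nu\kappa^2\|\nabla g\|_3^2\le(P\lambda,\lambda)_{7/2}+\kappa^2(Pg,g)_3. \tag{17}$$

By (4), (5) and (13),
$$\|S\|_{13/4}\le C\kappa^2\big(\|\lambda\|_{13/4}+\|g\|_{13/4}\big)\le C\kappa\sqrt D,$$
$$\|Pg\|_{11/4}\le C\big(\|\lambda\|_{15/4}+\kappa^2\|g\|_{11/4}\big)\le C\sqrt D .$$
Therefore
$$(S,\lambda)_{7/2}+\kappa^2(Pg,g)_3\le\|S\|_{13/4}\|\lambda\|_{15/4}+\kappa^2\|Pg\|_{11/4}\|g\|_{13/4}\le C\kappa D.$$

For the viscous term in (15), use $\|\lambda\|_4^2\le\|\lambda\|_{7/2}(\|\lambda\|_{7/2}+\|\nabla\lambda\|_{7/2})$ to obtain
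$$\begin{aligned}2\nu(\nabla f\cdot\nabla\omega,\lambda)_{7/2}&\le C\nu\kappa^2\|\nabla g\|_3\|\lambda\|_4\\&\le\nu\kappa^2\|\nabla g\|_3^2+C\nu\kappa^2\|\lambda\|_4^2\\&\le\nu\kappa^2\|\nabla g\|_3^2+\nu\|\nabla\lambda\|_{7/2}^2+C\kappa D .\end{aligned}$$
Finally, $(F,\lambda)_{7/2}\le\frac14E+\|F\|_4^2$.

For $C_0$ large enough, (17) becomes $E'+E\le2\|F\|_4^2$. Since $E(0)=0$ and $\|w\|_3\le\|\lambda\|_3+C\kappa^2\|g\|_3\le C\sqrt E$, this proves (12). $\square$

Now fix $K\ge1$ and $0<\beta\le K$. For $\theta\ge0$ and $Z\in\{U,V,W\}$, define
$$\|h\|_{Z,\theta}=\operatorname*{ess\,sup}_{t\ge0}\,e^{t/4}\|h(t)\|_Z\qquad\text{at radius }\sigma(t)=\theta+\beta e^{-t/8}.$$

**Corollary 5.** *There are $\kappa_0>0$ and $C$, independent of $\theta\in[0,K-\beta]$, with the following property. Suppose that $\|\Lambda^pu\|_{U,\theta}\le\kappa_0^2$, and that $\|u\|_{U,\theta'}$ and $\|F\|_{W,\theta'}$ are finite for some $\theta'>\theta$. Then the problem $\mathcal L_uw=F$, $w(0)=0$ has a solution with*
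$$\|w\|_{U,\theta}\le C\|\Lambda^2F\|_{W,\theta}.$$

*Proof.* Put $\Gamma=\|\Lambda^2F\|_{W,\theta}$ and $Bw=Q(u,w)+Q(w,u)$. By (3) and (7), $B$ is bounded from $V$ to $W$ at radius $\sigma+(\theta'-\theta)/2$. So for $0<\nu\le1$, Picard iteration gives a solution of
$$\mathcal L_u^\nu w^\nu=F,\qquad w^\nu(0)=0,$$
which is regular on every bounded interval.

Take $\kappa=\kappa_0e^{-t/8}$ with $\kappa_0\le\min\{1,\beta/(8C_0)\}$. Proposition 4 applies. Since $\|F\|_4\le\|\Lambda^2F\|_W$, it gives
$$\|w^\nu(t)\|_3^2\le C\Gamma^2e^{-t/2}.$$

The rest of the norm is $Y=\|w^\nu\|_V^2-\|w^\nu\|_3^2$. Sum (9) over $j=1,2,3$, with $\mu=\ell+j$ and $m=A_{3-j}$. By (7),
$$Y'+Y\le4\|F-Bw^\nu\|_W^2\le C\Gamma^2e^{-t/2}+C\kappa_0^4\,Y .$$
Decrease $\kappa_0$ so that $C\kappa_0^4\le1/4$. Gronwall's inequality then gives $Y\le C\Gamma^2e^{-t/2}$. Thus $\|w^\nu\|_{V,\theta}\le C\Gamma$, uniformly in $\nu$.

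By the equation, $\partial_tw^\nu$ is bounded in $L^\infty_tL^2$. So a weak-$*$ limit $w$ along a sequence $\nu\to0$ solves the linear problem $\mathcal L_uw=F$, $w(0)=0$, with $\|w\|_{V,\theta}\le C\Gamma$. Finally $Hw=F-Bw$, so (7) gives $\|Hw\|_{W,\theta}\le C\Gamma$. $\square$

## 4. Proof of the theorem

### Existence

Let $\varepsilon=\|u_0\|_{X_R}$ and $K=\max\{1,2\sqrt R\}$. Choose $\theta_\infty$ and $\beta$ with
$$2\sqrt r<\theta_\infty<\theta_\infty+2\beta<2\sqrt R,$$
and put $\theta_k=\theta_\infty+2^{-k}\beta$.

Let $w_0$ solve the Dirichlet problem $Hw_0=0$, $w_0(0)=u_0$. Lemmas 1 and 3, together with (3), give $\|w_0\|_{U,\theta_0}\le C\varepsilon$. Newton's scheme is
$$u^k=w_0+\dots+w_k,\qquad\mathcal L_{u^k}w_{k+1}=-Q(w_k,w_k),\qquad w_{k+1}(0)=0 .$$
Since $Q$ is bilinear, induction shows that
$$Hu^k+Q(u^k,u^k)=Q(w_k,w_k),\qquad u^k(0)=u_0. \tag{18}$$

Put $b_k=\|\Lambda^pw_k\|_{U,\theta_{k+1}}$. By (3),
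$$b_k\le C4^{pk}\|w_k\|_{U,\theta_k}.$$
In particular $b_0\le C\varepsilon$.

Suppose that $w_0,\dots,w_k$ have been constructed, with $\|w_i\|_{U,\theta_i}<\infty$ and $b_0+\dots+b_k\le\kappa_0^2$. Then Corollary 5 applies to $u^k$ and $F=-Q(w_k,w_k)$, with $\theta=\theta_{k+1}$ and any $\theta'\in(\theta_{k+1},\theta_k)$. It provides $w_{k+1}$, and (7) gives $\|w_{k+1}\|_{U,\theta_{k+1}}\le Cb_k^2$. Hence
$$b_{k+1}\le M^{k+1}b_k^2,$$
with $M\ge2$ independent of $k$ and $\varepsilon$.

Choose $\varepsilon_0$ so that $b_0\le\min\{M^{-2},\kappa_0^2/2\}$. If $b_k\le M^{-k}b_0$, then
$$b_{k+1}\le M^{1-k}b_0^2\le M^{-k-1}b_0.$$
So the construction continues for all $k$, and $\sum_kb_k\le2b_0\le\kappa_0^2$. The series $u=\sum_kw_k$ converges, with
$$\|\Lambda^pu\|_{U,\theta_\infty}\le C\varepsilon. \tag{19}$$
By (7) we may pass to the limit in (18). Thus $u$ solves (1).

### The bound (2)

By (7) and (19), $\|Q(u,u)\|_W\le C\varepsilon^2e^{-t/2}$ at the constant radius $\theta_\infty$. Apply Lemma 3 to $Hu=-Q(u,u)$, with $\nu=0$, $m=m_{r,j}$ and $\mu=\ell+j$, and sum over $j\le3$. Since $\theta_\infty>2\sqrt r$, Lemma 1 gives
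$$\frac d{dt}\|u\|_{X_r}^2+\|u\|_{X_r}^2+\|\partial_yu\|_{X_r}^2\le C\varepsilon^4e^{-t}.$$
Multiply by $e^{t/2}$ and integrate. For $\varepsilon_0$ small,
$$e^{t/2}\|u(t)\|_{X_r}^2+\int_0^te^{t'/2}\|\partial_yu\|_{X_r}^2\,dt'\le\varepsilon^2+C\varepsilon^4\le\tfrac94\varepsilon^2 .$$
Each term on the left of (2) is therefore at most $\frac32\varepsilon$.

Smoothness for $t>0$ is ordinary parabolic regularity. Each $\partial_x^\alpha u$ solves a Dirichlet heat equation in $(t,y)$. Its source $-\partial_x^\alpha Q(u,u)$ is Hölder continuous by (19), and involves at most first-order $y$-derivatives of $u$. So each application of the local Schauder estimates, up to $y=0$, gains one parabolic order of regularity for all $\alpha$ at once.

### Uniqueness

Let $u,\tilde u\in L^\infty(0,T;X_{r'})$, with $r'>0$, be solutions with the same datum. Put $w=\tilde u-u$ and $\bar u=(u+\tilde u)/2$. By bilinearity, $\mathcal L_{\bar u}w=0$. Equivalently,
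$$\mathcal L_{\bar u}^\nu w=-\nu\Delta w .$$
By Lemma 1, (3), (7) and the equation, $\|\Lambda^qu\|_U$ and $\|\Lambda^q\tilde u\|_U$ are bounded on $[0,T]$ for every $q$, at every constant radius below $2\sqrt{r'}$.

Choose $K\ge\max\{1,\sqrt{r'}\}$ such that $\|\Lambda^p\bar u\|_U\le K^2$ on $[0,T]$ at radius $\sqrt{r'}$. Apply Proposition 4 with
$$\kappa=K,\qquad\sigma(t)=\sqrt{r'}-C_0Kt,\qquad0\le t\le T_1=\min\Big\{T,\frac{\sqrt{r'}}{2C_0K}\Big\}.$$
It gives
$$\|w(t)\|_3^2\le C\nu^2\int_0^t\|w\|_6^2\,dt'\qquad\text{for every }\nu\in(0,1].$$
The integral is finite and does not depend on $\nu$, so $w=0$ on $[0,T_1]$. Repeating the argument on successive intervals of the same length gives $w=0$ on $[0,T]$. This completes the proof. $\blacksquare$
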